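\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Liouville type theorems in arbitrary domains]
{Liouville type theorems for the diffusive Hamilton-Jacobi equation in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider entire and ancient solutions of the Dirichlet problem for
$$u_t-\Delta u=|\nabla u|^p,\qquad p>2,$$
in an arbitrary domain $\Omega\ne\R^n$. No growth condition is imposed on the solutions. Such solutions had previously been studied in a half-space.

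$\bullet$ Every entire solution is stationary, whatever the shape and the regularity of $\Omega$. This remains true with any time-independent boundary data and any smooth source $f(x)$ which is bounded together with its gradient.

$\bullet$ For ancient solutions the answer depends on one geometric property. If $\Omega$ contains no half-space, then every ancient solution with bounded time-independent boundary data is stationary. If $\Omega$ contains a half-space and satisfies a uniform exterior ball condition, then nonstationary ancient solutions exist. Their minimal growth is exactly linear.

$\bullet$ Entire solutions with zero boundary values satisfy a sharp gradient bound, which is the same in all domains. Half-spaces are the only proper convex domains that carry a nonzero ancient solution with zero boundary values.

$\bullet$ As applications, global solutions approach the set of steady states in every domain, and gradient blow-up never occurs at a corner or on an edge of a bounded convex domain.

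The proofs use a Harnack type inequality with sharp leading constant, convexity in time, and the long time behavior of the optimally controlled diffusion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the equation}

The equation
\begin{equation}\label{HJ}
u_t-\Delta u=|\nabla u|^p,\qquad p>1,
\end{equation}
is the Bellman equation for the control of a Brownian particle by a drift $\alpha$, at a running cost proportional to $|\alpha|^{p/(p-1)}$ (see \cite{LL,FS}). It is also a deterministic model of growing interfaces \cite{KPZ,KS}. In the control problem, a Dirichlet condition on $\partial\Omega$ prescribes the pay-off when the particle leaves $\Omega$, and a source term $f(x)$ is a running reward.

For $p>2$ the boundary plays a special role. The gradient may blow up there in finite time while $u$ stays bounded. The solution then continues as a viscosity solution, which may detach from its boundary data \cite{BDL}. We refer to \cite[Section~40]{QS} and to the introduction of \cite{CS} for the large literature on gradient blow-up.

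\subsection{Background on Liouville type theorems}

Rescalings near a singularity, and translations in time, produce solutions defined for all $t<0$ (\emph{ancient} solutions) or for all $t\in\R$ (\emph{entire} solutions). The basic question is whether these must be stationary. For \eqref{HJ} the following is known.

\subsubsection{The whole space}
\begin{itemize}
\item Stationary solutions are constant (Lions \cite{Li}).
\item For $p\ge2$, an ancient solution such that $u(x,t_0)\le o(|x|)$ at one time $t_0$ is constant. This is due to Chabi and Souplet \cite{CS}, and improves on \cite{SZ}. The solution $t+x_1$ shows that the growth condition is optimal.
\end{itemize}

\subsubsection{The half-space with zero boundary values}
\begin{itemize}
\item Stationary solutions are one-dimensional. See \cite{FPS} for $p>2$ and \cite{PV,PS} for $p\le2$.
\item For $p>2$, entire solutions are stationary \cite[Theorem~3]{CS}. Applications to blow-up are given in \cite{Ch}. The statement is false for $p=2$ \cite{CS}, and for $1<p<2$ by a recent result of Jleli and Samet \cite{JS}.
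\item Ancient solutions are stationary if they are $o(x_n)$ uniformly in the other variables, and there are nonstationary ones which grow like $x_n^{p/(p-1)}$ \cite[Theorems~4 and~5]{CS}. The critical growth for $p\ne2$ was left open in \cite[Remark~2.3]{CS}. It is linear when $p<2$ \cite{JS}.
\end{itemize}

\subsubsection{Other domains}
We know of no Liouville type theorem for entire or ancient solutions of \eqref{HJ} with $p\ne2$ in other unbounded domains, even in a quarter plane. For $p=2$ the function $e^u$ is a positive solution of the heat equation, and the linear theory is sensitive to the fine geometry of the domain at infinity. For instance, in a thin tube, an integral test on the width decides whether the minimal harmonic function with pole at infinity remains minimal among positive caloric functions \cite{BS}.

\subsection{Aims of the paper}

We address the following two questions for $p>2$.
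\begin{itemize}
\item In which domains are all entire solutions stationary?
\item In which domains are all ancient solutions stationary?
\end{itemize}
The answer to the first is: in every domain other than $\R^n$. The answer to the second is: in every domain which contains no half-space, and in no other domain satisfying a uniform exterior ball condition. We also classify entire solutions completely in proper convex domains, and we give two applications to the evolution problem.

\section{Main results}

Throughout the paper $p>2$, $n\ge1$, and $\Omega$ is a nonempty connected open subset of $\R^n$ with $\Omega\ne\R^n$. We put
$$d(x)=\dist(x,\R^n\setminus\Omega),\qquad \beta=\frac1{p-1}\in(0,1),\qquad m=1+\beta=p\beta,\qquad \gamma=\frac{1-\beta}2 .$$
The Legendre transform of the nonlinearity is
$$L(\alpha)=\sup_{a\in\R^n}\big(\alpha\cdot a-|a|^p\big)=\ell|\alpha|^m,\qquad \ell=(p-1)p^{-m}.$$
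For an open interval $I$ we consider
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=|\nabla u|^p+f(x)&\text{in }\Omega\times I,\\
u=g(x)&\text{on }\partial\Omega\times I,
\end{cases}
\end{equation}
always under the assumptions
\begin{equation}\label{data}
g\in C(\partial\Omega),\qquad f\in C^2(\Omega),\qquad F:=\sup_\Omega\big(|f|+|\nabla f|\big)<\infty .
\end{equation}

\begin{defi}
A \emph{solution} is a function in $C^{2,1}(\Omega\times I)\cap C(\overline\Omega\times I)$ for which \eqref{P} holds at every point. It is called \emph{entire}, \emph{ancient} or \emph{global} when $I$ is $\R$, $(-\infty,0)$ or $(0,\infty)$, respectively. A \emph{steady state} is a solution independent of $t$.
\end{defi}

As in \cite{CS}, nothing is assumed about the sign of $u$, its size at infinity, or its gradient near $\partial\Omega$.

\subsection{Entire solutions}

\begin{thm}\label{T1}
Every entire solution of \eqref{P} is stationary.
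\end{thm}

\begin{remark}
(i) The case $\Omega=\R^n_+$, $f=g=0$ is contained in \cite[Theorem~3]{CS}.

(ii) The case $\Omega=\R^n$ has to be excluded because of the solution $t+x_1$. The restriction $p>2$ is needed as well. For $p<2$ see \cite{JS}. For $p=2$, every smooth bounded domain carries the entire solution $\log(1+e^{-\lambda_1t}\varphi_1)$, where $(\lambda_1,\varphi_1)$ is the first Dirichlet eigenpair, and the quarter plane carries $\log(1+e^{2t}\sinh x_1\sinh x_2)$. These two examples show that Theorems~\ref{T2}(i) and~\ref{T4}(ii) below also fail for $p=2$.
\end{remark}

\subsection{Ancient solutions}

\begin{thm}\label{T2}
Let $f=0$ and let $g$ be bounded. Suppose that \eqref{P} has a nonstationary ancient solution $u$. Then:
\begin{itemize}
\item[(i)] $\Omega$ contains a half-space.
\item[(ii)] There are a unit vector $e$ and $c>0$ such that
$$\liminf_{r\to\infty}\frac{u(re,t)}r\ge c\quad\text{for every }t<0 .$$
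\item[(iii)] We have $u_t>0$, and $u(\cdot,t)$ converges to a steady state as $t\to-\infty$.
\end{itemize}
\end{thm}

Assertion (i) gives an exact half-space, and not only an asymptotic one. For example, when $n\ge2$, all ancient solutions with $f=g=0$ are stationary in $\{x_n>\log\log(3+|x'|)\}$. The converse holds under a mild condition on the boundary.

\begin{thm}\label{T3}
Let $f=g=0$. Assume that $\Omega$ contains a half-space and satisfies a uniform exterior ball condition. Then \eqref{P} has a nonstationary ancient solution such that $0\le u\le 2d$ and $|\nabla u|\le2$.
\end{thm}

\begin{remark}
(i) Thus, among domains with a uniform exterior ball condition and for $f=g=0$, \emph{the Liouville property for ancient solutions holds if and only if the domain contains no half-space}.

(ii) Let $f=g=0$. By Theorem~\ref{T2}(ii), in any domain, the one-sided condition $u(x,t_0)\le o(|x|)$ at a single time forces stationarity. By Theorem~\ref{T3}, $o(|x|)$ cannot be replaced with $O(|x|)$. In the half-space this answers the question of \cite[Remark~2.3(i)]{CS} in the remaining range $p>2$.

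(iii) Theorem~\ref{T3} needs some condition on $\partial\Omega$. Let $n\ge2$, $f=g=0$ and $\Omega=\R^n_+\setminus\{x_*\}$, where $x_*\in\R^n_+$. Steady states are superharmonic and $O(x_n^{1-\beta})$ by Theorem~\ref{T5} below, hence nonnegative by the Phragm\'en-Lindel\"of principle. By Theorem~\ref{T2}(iii), every ancient solution is then nonnegative. It is supercaloric across the polar line $x=x_*$, where it vanishes. So it is identically zero.
\end{remark}

\subsection{A sharp gradient bound and the classification in convex domains}

Put
$$U(s)=c_ps^{1-\beta},\qquad c_p=\frac{\beta^\beta}{1-\beta}.$$
By \cite{FPS}, the nonzero steady states in $\R^n_+$ with $f=g=0$ are the functions $U(x_n+a)-U(a)$, $a\ge0$.

\begin{thm}\label{T4}
Let $f=g=0$.
\begin{itemize}
\item[(i)] Every entire solution satisfies
$$u\,|\nabla u|^{p-2}\le\frac1{p-2}\qquad\text{and}\qquad u\le U(d)\qquad\text{in }\Omega .$$
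\item[(ii)] If $\Omega$ lies in two half-spaces with different inner normals, then $0$ is the only ancient solution. This applies to every convex domain $\Omega\neq\R^n$ which is not a half-space.
\end{itemize}
\end{thm}

Both inequalities in (i) are equalities for $U(x_n)$. Theorems~\ref{T1} and~\ref{T4}, together with \cite{FPS}, list all entire solutions with $f=g=0$ in all proper convex domains. Nonconvex domains may carry other steady states, which we do not classify. One example is
\begin{equation}\label{punct}
u(x)=-\frac{(n-1-\beta)^\beta}{1-\beta}\,|x|^{1-\beta}\quad\text{in }\R^n\setminus\{0\},\quad n\ge2 .
\end{equation}

\subsection{Universal estimates and applications}

The constants in the next result do not depend on the domain. For related estimates in the half-space, see \cite[Theorem~6]{CS}.

\begin{thm}\label{T5}
Let $f=0$ and let $u$ be an ancient solution. Let $x\in\Omega$, $t<0$, $d=d(x)$, and let $\xi\in\partial\Omega$ satisfy $|x-\xi|=d$. Then, for all $\eps\in(0,1]$ and with $C=C(n,p)$,
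\begin{gather}
-Cd^{1-\beta}\le u(x,t)-g(\xi)\le(1+\eps)\,\ell\, d^m|t|^{-\beta}+C\eps^{-\beta}d^{1-\beta},\label{univ}\\
|u_t(x,t)|\le C\big(d^{-m}+d^m|t|^{-m}\big).\label{univt}
\end{gather}
\end{thm}

The order of the lower bound is attained by \eqref{punct}. The self-similar solutions of \cite[Theorem~4]{CS} show that $\ell$ cannot be lowered. The proof of Theorem~\ref{T2} depends on having this exact constant.

\begin{thm}\label{T6}
{\rm(i)} Let $u$ be a global solution of \eqref{P}. Every sequence $t_j\to\infty$ has a subsequence along which $u(\cdot,t_j)$ converges to a steady state, locally uniformly in $\overline\Omega$. In particular, if there is no steady state, then there is no global solution.

{\rm(ii)} Let $\Omega$ be bounded and convex, let $f=g=0$, and let $u$ be a solution on $(0,T)$, $T<\infty$. Assume that $\Omega$ has more than one supporting hyperplane at $\xi\in\partial\Omega$. Then $\nabla u$ is bounded in $(\Omega\cap B_r(\xi))\times(T-r^2,T)$ for some $r>0$.
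\end{thm}

For smooth bounded domains, results of type (i) go back to Souplet and Zhang \cite{SZ}.

\subsection{Outline of proofs}

Section~\ref{S3} contains the estimates. The first is a Harnack type inequality. In the language of control, it expresses that for $p>2$ the particle can be steered to a given point, inside a narrow tube, at finite cost. Estimates of this kind were obtained with Brownian bridges in \cite{CC}. A local one, with an unspecified leading constant, is derived from a Li-Yau inequality in \cite[Theorem~7(ii)]{CS}. We use a barrier with infinite slope, as in the elliptic works \cite{LL,CLP}, and we obtain the sharp leading constant by passing to a moving frame. Iterating along the segment from a point to its nearest boundary point gives a convergent series. This is why no regularity of $\partial\Omega$ is needed.

Theorem~\ref{T1} is proved in Section~\ref{S4}. We use the translation-compactness method of \cite{FPS,CS}. In those works it is applied to first differences, which decay far from the boundary. Such decay is not available when there is a source, so we apply the method to second differences in time. This shows that entire solutions are convex in $t$. They are also bounded in $t$, hence constant.

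Theorem~\ref{T2} is proved in Section~\ref{S5}, by following the optimally controlled diffusion into the past. It is known that optimal controls satisfy reverse H\"older inequalities \cite{CC}. The sharp constant in \eqref{univ} turns this into an asymptotic equality in Jensen's inequality, so that the diffusion has an asymptotic velocity, with a rate of convergence. If $u$ is nonstationary, this velocity is nonzero with positive probability. We then compare the diffusion with a translated copy which slowly rejoins it. The comparison bounds a nonzero linear form from above on $\R^n\setminus\Omega$.

Theorems~\ref{T3}, \ref{T4} and~\ref{T6} are proved in Sections~\ref{S6}, \ref{S7} and~\ref{S8}.

We use interior parabolic regularity \cite{Lb} in two ways. First, $u_t$ and $\nabla u$ are of class $C^{2,1}$. Second, a family of solutions which is locally bounded together with its gradients, and whose sources obey a common bound $F$, is relatively compact in $C^{2,1}_{loc}$. We also use the scaling
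\begin{equation}\label{scal}
u\mapsto\rho^{\beta-1}u(\rho x,\rho^2t),
\end{equation}
which preserves the equation and replaces $f$ with $\rho^mf(\rho x)$.

\section{Proof of the universal estimates (Theorem~\ref{T5})}\label{S3}

\subsection{A Harnack type inequality with sharp leading constant}

\begin{lem}\label{harnack}
Let $h=t_2-t_1>0$. Let $u$ be of class $C^{2,1}$ and satisfy $u_t-\Delta u\ge|\nabla u|^p-F$ in a neighborhood of
$$\big\{x:\ \dist(x,[x_1,x_2])\le\sqrt h\big\}\times[t_1,t_2].$$
Then, for all $\eta\in(0,1)$,
$$u(x_1,t_1)\le u(x_2,t_2)+(1-\eta)^{-\beta}\ell\,|x_2-x_1|^mh^{-\beta}+C(n,p)\,\eta^{-\beta}h^\gamma+Fh .$$
\end{lem}

\begin{proof}
{\bf Step 1.} {\it Moving frame.} We may take $(x_1,t_1)=(0,0)$. Let $\alpha=x_2/h$ and
$$w(x,t)=\eta^\beta\Big[u(x+\alpha t,t)-u(0,0)+\big(F+(1-\eta)^{-\beta}L(\alpha)\big)t\Big].$$
By the definition of $L$, we have $(1-\eta)|a|^p+\alpha\cdot a+(1-\eta)^{-\beta}L(\alpha)\ge0$ for all $a\in\R^n$. Since $\beta+1=p\beta$, it follows that
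$$w_t-\Delta w\ge|\nabla w|^p\quad\text{near }P:=\{(x,t):\ |x|^2\le t\le h\}.$$

{\bf Step 2.} {\it Barrier.} Let $\psi=(t-|x|^2)^\gamma-Bt^\gamma$ and $z=1-|x|^2/t$. For $z\in(0,1]$, using $p(\gamma-\frac12)=\gamma-1$, we compute
\begin{align*}
t^{1-\gamma}\big(\psi_t-\Delta\psi-|\nabla\psi|^p\big)
={}&(2n+1)\gamma z^{\gamma-1}+4\gamma(1-\gamma)(1-z)z^{\gamma-2}\\
&-(2\gamma)^p(1-z)^{p/2}z^{\gamma-1-p/2}-B\gamma .
\end{align*}
As $p>2$, the third term dominates when $z\to0$. The sum of the first three terms is therefore bounded above on $(0,1]$. We fix $B=B(n,p)$ so that the whole expression is negative.

Consider a minimum point of $w-\psi$ in the compact set $P$. It cannot satisfy $|x|^2<t\le h$, because $\psi$ is a strict subsolution there. It cannot satisfy $|x|^2=t>0$ either. Indeed, a radial inward displacement of small length $\delta$ raises $\psi$ by at least $c\delta^\gamma$ and changes $w$ by $O(\delta)$. So the minimum is attained at the origin, where $w=\psi=0$. Hence $w(0,h)\ge-Bh^\gamma$, which is the claim.
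\end{proof}

\subsection{Estimates up to the boundary}

\begin{lem}\label{chain}
Let $u$ solve \eqref{P}. Let $x\in\Omega$, $d=d(x)$, and let $\xi\in\partial\Omega$ satisfy $|x-\xi|=d$. Let $|y-x|\le d/2$ and $0<h\le d^2$. Then, with $C=C(n,p)$,
\begin{align*}
u(y,t)&\le g(\xi)+Cd^mh^{-\beta}+Fh\qquad\text{if }[t,t+h)\subset I,\\
u(y,t)&\ge g(\xi)-Cd^mh^{-\beta}-Fh\qquad\text{if }(t-h,t]\subset I.
\end{align*}
\end{lem}

\begin{proof}
For $j\ge0$ put $y_j=\xi+2^{-j}(y-\xi)$ and $h_j=4^{-j-3}h$, so that $\sum h_j<h$. Since the ball $B_d(x)\subset\Omega$ is convex, the segment $[y_j,y_{j+1}]$ is at distance at least $2^{-j-2}d>\sqrt{h_j}$ from $\partial\Omega$. Let $t_0=t$ and $t_{j+1}=t_j+h_j$. Lemma~\ref{harnack} with $\eta=1/2$ gives
$$u(y_j,t_j)-u(y_{j+1},t_{j+1})\le C2^{-j(1-\beta)}\big(d^mh^{-\beta}+h^\gamma\big)+Fh_j .$$
Here $h^\gamma\le d^mh^{-\beta}$, and $u(y_j,t_j)\to g(\xi)$ by continuity. Summing over $j$ yields the first inequality. For the second, take $t_{j+1}=t_j-h_j$ and exchange the roles of the two points.
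\end{proof}

\subsection{A Bernstein type estimate}

The next lemma bounds $u_t$ in terms of the average slope of $u$ over a large cylinder. For other local Bernstein type estimates see \cite{SZ} and \cite[Theorem~8]{CS}.

\begin{lem}\label{bern}
Let $R\ge1$. Let $u$ solve $u_t-\Delta u=|\nabla u|^p+f(x)$ in a neighborhood of $Q=\overline B_R\times[-R,0]$, where $f$ is of class $C^2$ and $|f|+|\nabla f|\le F$. Then
$$\big(|u_t|+R^{-1}|\nabla u|^2\big)(0,0)\le C(n,p,F)\big(1+R^{-1}\osc_Qu\big)^p .$$
\end{lem}

\begin{proof}
Let $G=|\nabla u|$ and $\mathcal L=\partial_t-\Delta-pG^{p-2}\nabla u\cdot\nabla$. Then
$$\mathcal Lu=f-(p-1)G^p,\qquad\mathcal Lu_t=0,\qquad\mathcal L(G^2)\le2FG-\tfrac2n(\Delta u)^2 .$$
For either choice of sign, put
$$N=\big(\pm u_t+R^{-1}G^2\big)_+^{1/p},\qquad\zeta=\Big(1-\frac{|x|^2}{R^2}\Big)\Big(1+\frac tR\Big),\qquad z=\zeta N+\frac{9u}R .$$
It suffices to show that $\zeta N\le C$ at a maximum point of $z$ in $Q$, since then $N(0,0)\le C+9R^{-1}\osc_Qu$.

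We may assume that $\zeta N\ge1$ and $N^p\ge4F$ at that point. There $\nabla z=0$ and $\mathcal Lz\ge0$. In particular
\begin{equation}\label{gradN}
\zeta|\nabla N|\le R^{-1}(2N+9G).
\end{equation}
We have $R\mathcal Lz=R\zeta\mathcal LN+RN\mathcal L\zeta-2R\nabla\zeta\cdot\nabla N+9\mathcal Lu$, where
$$\mathcal LN=\tfrac1pN^{1-p}\mathcal L(N^p)+(p-1)N^{-1}|\nabla N|^2,\qquad R|\mathcal L\zeta|\le2n+1+2pG^{p-1}.$$
By \eqref{gradN} and $\zeta^{-1}\le N$, the two terms which involve $\nabla N$ are at most $C(N+G)^2$. Hence
\begin{equation}\label{bmain}
9(p-1)G^p+\tfrac2{np}\,\zeta N^{1-p}(\Delta u)^2\le2pNG^{p-1}+C(N+G)^2 .
\end{equation}
If $N\le2G$, then $G^p\le CG^2$, because $9(p-1)-4p\ge1$. So $N\le C$. If $N>2G$, then
$$|\Delta u|\ge|u_t|-G^p-F\ge N^p-G^2-G^p-F\ge\tfrac14N^p .$$
In this case \eqref{bmain} gives $\zeta N^{p+1}\le CN^p$. The lemma follows.
\end{proof}

Let $Q_\rho=\overline B_\rho(x)\times[t-\rho^2,t]\subset\Omega\times I$. If $\rho\le1$, or if $f=0$, the case $R=1$ and the scaling \eqref{scal} give
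\begin{equation}\label{bernsc}
\rho^m|u_t(x,t)|+\rho^{2\beta}|\nabla u(x,t)|^2\le C\big(1+\rho^{\beta-1}\osc_{Q_\rho}u\big)^p .
\end{equation}

\subsection{Proof of Theorem~\ref{T5}}

Write $s=|t|$. We use Lemma~\ref{chain} with $h=\min(d^2,s)$ for the upper bound and with $h=d^2$ for the lower bound. This gives
\begin{equation}\label{crude}
-Cd^{1-\beta}\le u(y,t)-g(\xi)\le C\big(d^{1-\beta}+d^ms^{-\beta}\big),\qquad|y-x|\le d/2 .
\end{equation}
Then \eqref{bernsc} with $\rho=d/2$ yields \eqref{univt}, and also
\begin{equation}\label{univg}
|\nabla u(x,t)|\le Cd^{-\beta}\big(1+d^2/s\big)^{m/2}.
\end{equation}

It remains to prove the upper bound in \eqref{univ}. For $d\le2\sqrt s$ it follows from \eqref{crude}. For $d>2\sqrt s$, let $y\in[x,\xi]$ satisfy $|y-\xi|=2\sqrt s$. Let $\eta=\eps/4$, so that $(1-\eta)^{-2\beta}\le1+\eps$. Lemma~\ref{harnack} with $h=(1-\eta)s$ gives
$$u(x,-s)\le u(y,-\eta s)+(1+\eps)\ell\, d^ms^{-\beta}+C\eps^{-\beta}s^\gamma .$$
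The point $\xi$ is also a nearest boundary point to $y$. So \eqref{crude}, with $y$ in place of $x$, gives $u(y,-\eta s)\le g(\xi)+C\eps^{-\beta}s^\gamma$. Since $s^\gamma\le d^{1-\beta}$, the proof is complete. \qed

\section{Proof of the stationarity of entire solutions (Theorem~\ref{T1})}\label{S4}

{\bf Step 1.} {\it Bounds uniform in time.} Lemma~\ref{chain} with $h=\min(d^2,d)$ gives, in its notation,
\begin{equation}\label{e1}
|u(y,t)-g(\xi)|\le C\big(d^{1-\beta}+d\big),\qquad|y-x|\le d/2,\quad t\in\R .
\end{equation}
We claim that
\begin{equation}\label{e2}
|u_t|\le C(1+d^{-m}),\qquad|\nabla u|\le C(1+d^{-\beta})\qquad\text{in }\Omega\times\R .
\end{equation}
For $d\le4$ this follows from \eqref{e1} and \eqref{bernsc} with $\rho=d/4$. For $d\ge4$, the bound on $u_t$ follows from \eqref{e1} and Lemma~\ref{bern} with $R=d/2$. Next, for $d(x)\ge4$ and $y,y'\in\overline B_1(x)$, Lemma~\ref{harnack} and the bound on $u_t$ give
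$$u(y,t)\le u(y',t+1)+C\le u(y',t)+C .$$
Thus the oscillation of $u$ in $\overline B_1(x)\times[t-1,t]$ is at most $C$, and \eqref{bernsc} with $\rho=1$ bounds $\nabla u(x,t)$.

{\bf Step 2.} {\it Convexity in time.} Fix $h>0$ and set
$$w(x,t)=u(x,t+h)+u(x,t-h)-2u(x,t).$$
The source cancels in the equation for $w$. Since $a\mapsto|a|^p$ is convex,
\begin{equation}\label{e3}
w_t-\Delta w-p|\nabla u|^{p-2}\nabla u\cdot\nabla w\ge0 .
\end{equation}
By \eqref{e1} and \eqref{e2}, $w$ is bounded, and $|w|\le Cd^{1-\beta}$ where $d\le1$.

Suppose that $\inf w=-\mu<0$, and take $(x_j,t_j)$ with $w(x_j,t_j)\to-\mu$. Along a subsequence, $d(x_j)\to D\in(0,\infty]$. By \eqref{e2}, a further subsequence of
$$u(x_j+x,t_j+t)-u(x_j,t_j)$$
converges in $C^{2,1}_{loc}(B_D\times\R)$ to a function $\tilde u$, and $\tilde u_t(0,\cdot)$ is bounded on $\R$. The second difference $\tilde w$ of $\tilde u$ satisfies \eqref{e3} with $\tilde u$ in place of $u$, and it attains its minimum $-\mu$ at $(0,0)$. By the strong maximum principle, $\tilde w(0,t)=-\mu$ for all $t\le0$. Hence the numbers
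$$a_k=\tilde u(0,h-kh)-\tilde u(0,-kh)$$
satisfy $a_{k+1}=a_k+\mu$ for all $k\ge0$. This contradicts the bound on $\tilde u_t(0,\cdot)$. So $w\ge0$.

{\bf Step 3.} {\it Conclusion.} For each $x\in\Omega$, the function $u(x,\cdot)$ is convex on $\R$ by Step~2, and bounded by \eqref{e1}. It is therefore constant. \qed

\section{Proof of the half-space criterion for ancient solutions (Theorem~\ref{T2})}\label{S5}

In this section $f=0$, $g$ is bounded and $u$ is an ancient solution. Fix $x_0\in\Omega$ and $t_0<0$. After a translation and the scaling \eqref{scal}, we may assume that $0\notin\Omega$ and $t_0=-1$. In particular $d(x)\le|x|$. Constants may now depend on $u$ and $x_0$. We refer to \cite{RY} for the facts from stochastic calculus.

\subsection{The optimal diffusion}

Put $v(x,s)=u(x,-s)$, so that $v_s+\Delta v+|\nabla v|^p=0$, and put $b=p|\nabla v|^{p-2}\nabla v$. For every solution $\tilde v$ of this equation and every $\alpha\in\R^n$,
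\begin{equation}\label{verif}
\tilde v_s+\Delta\tilde v+\alpha\cdot\nabla\tilde v\le L(\alpha),\quad\text{with equality if $\tilde v=v$ and $\alpha=b$.}
\end{equation}
Let $(W_s)_{s\ge1}$ be a Brownian motion with $W_1=0$. The drift $b$ is locally Lipschitz continuous in $x$, so the equation
$$dX_s=\alpha_s\,ds+\sqrt2\,dW_s,\qquad\alpha_s=b(X_s,s),\qquad X_1=x_0,$$
has a unique solution up to the time $\tau=\lim_k\tau_k\in(1,\infty]$. Here $\tau_k$ is the exit time from $\{d>1/k,\ |x|<k\}$. By It\^o's formula and \eqref{verif}, for $1\le s<\tau$,
\begin{equation}\label{ito}
v(X_s,s)=v(x_0,1)+\int_1^sL(\alpha_r)\,dr+M_s,\qquad M_s=\sqrt2\int_1^s\nabla v(X_r,r)\cdot dW_r .
\end{equation}

\begin{prop}\label{ballistic}
There are $\theta>0$ and a random variable $Z\ge1$, with finite moments of all orders, such that almost surely, for all $1\le r\le s<\tau$,
\begin{equation}\label{ball}
|X_s|\le Zs,\qquad\Big|\frac{X_s}s-\frac{X_r}r\Big|\le Zr^{-\theta},\qquad\frac1s\int_1^s\Big|\alpha_{r'}-\frac{X_s}s\Big|\,dr'\le Zs^{-\theta}.
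\end{equation}
On $\{\tau<\infty\}$, $X_s$ tends to a point of $\partial\Omega$ as $s\to\tau$. On $\{\tau=\infty\}$, the limit $V=\lim_{s\to\infty}X_s/s$ exists, and
\begin{equation}\label{asym}
\liminf_{s\to\infty}\frac{v(X_s,s)}s\ge L(V),\qquad\lim_{s\to\infty}\frac{d(X_s)}s=|V| .
\end{equation}
\end{prop}

\begin{proof}
Set $\alpha_r=0$ for $0<r<1$, and let
$$V_s=\frac1s\int_0^s\alpha_r\,dr,\qquad J_s=\frac1s\int_0^sL(\alpha_r)\,dr .$$
Define
$$\Xi=1+\sup_{s\ge1}\frac{|W_s|}{s^{2/3}}+\sup_{1\le s<\tau}\frac{|M_s|}{(1+\langle M\rangle_s)^{2/3}} .$$
By the Dambis-Dubins-Schwarz theorem, $M$ is a time-changed Brownian motion. So $\Xi$ has finite moments of all orders. Since $L(b)=(p-1)|\nabla v|^p$, we have $\langle M\rangle_s\le2s(1+J_s)$. Therefore
\begin{equation}\label{noise}
|X_s/s-V_s|\le C\Xi s^{-1/3},\qquad|M_s|/s\le C\Xi s^{-1/3}(1+J_s)^{2/3}.
\end{equation}
The rest of the proof concerns a fixed path with $\Xi<\infty$, and times $1\le s<\tau$. All constants are deterministic.

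{\bf Step 1.} {\it Near equality in Jensen's inequality.} We claim that there is $q=q(p)>0$ such that
\begin{equation}\label{jensen}
0\le J_s-L(V_s)\le\eps J_s+C\eps^{-q}\,\Xi^3s^{-1/3}\qquad\text{for all }\eps\in(0,1].
\end{equation}
The left inequality is Jensen's. From \eqref{ito}, \eqref{univ} and $d(x)\le|x|$ we get
$$J_s\le(1+\eps)L(X_s/s)+C\eps^{-\beta}s^{-\beta}|X_s/s|^{1-\beta}+\frac{C+|M_s|}s .$$
By Young's inequality and \eqref{noise}, for $q$ large enough,
\begin{align*}
C\eps^{-\beta}s^{-\beta}|X_s/s|^{1-\beta}&\le\eps L(X_s/s)+C\eps^{-q}s^{-m/2},\\
L(X_s/s)&\le(1+\eps)L(V_s)+C\eps^{-\beta}\,\Xi^ms^{-m/3},\\
|M_s|/s&\le\eps J_s+C\eps^{-2}\,\Xi^3s^{-1/3}.
\end{align*}
We combine these, use $L(V_s)\le J_s$, and replace $\eps$ with a fixed fraction of $\eps$. This gives \eqref{jensen}.

{\bf Step 2.} {\it A polynomial bound.} Since $\alpha$ vanishes on $(0,1)$, Jensen's inequality on $(1,s)$ gives
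$$L(V_s)\le(1-1/s)^\beta J_s\le(1-\beta/s)J_s .$$
Taking $\eps=\beta/(2s)$ in \eqref{jensen}, we obtain
\begin{equation}\label{poly}
J_s\le C\Xi^3s^{q+1}.
\end{equation}
If $\tau<\infty$, it follows that $\int_1^\tau|\alpha_r|\,dr<\infty$. Then $X_s$ has a limit as $s\to\tau$, and this limit lies on $\partial\Omega$ by the definition of $\tau$.

{\bf Step 3.} {\it Convergence of the velocity.} Let $\theta=1/(12(q+1))$ and take $\eps=s^{-2\theta}$ in \eqref{jensen}. The last term becomes $C\Xi^3s^{-2\theta-1/6}$. Put $s_*=C_*\Xi^{18}$, where $C_*\ge2$ is large. For $s\ge s_*$ we get
$$J_s-L(V_s)\le s^{-2\theta}(1+J_s),\qquad\text{and hence}\qquad J_s\le1+2L(V_s).$$
As $1<m<2$, the function $L$ satisfies
$$L(\alpha)-L(y)-\nabla L(y)\cdot(\alpha-y)\ge c\,|\alpha-y|^2(|\alpha|+|y|)^{m-2}.$$
We take $y=V_s$ and $\alpha=\alpha_r$, and average over $r\in(0,s)$. The Cauchy-Schwarz and H\"older inequalities then give, for $s\ge s_*$,
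\begin{equation}\label{mean}
\frac1s\int_0^s|\alpha_r-V_s|\,dr\le C\big(J_s-L(V_s)\big)^{1/2}J_s^{(2-m)/(2m)}\le C_0s^{-\theta}(1+|V_s|).
\end{equation}
Note also that
\begin{equation}\label{dyad}
|V_r-V_s|\le\frac2s\int_0^s|\alpha_{r'}-V_s|\,dr'\qquad\text{for }s/2\le r\le s .
\end{equation}
Enlarge $C_*$ so that $4C_0C_*^{-\theta}\le1$. Then
$$1+|V_s|\le(1-2C_0s^{-\theta})^{-1}(1+|V_{s/2}|)\qquad\text{for }s\ge s_* .$$
We iterate this until the time falls below $s_*$. The product of the factors is bounded by a constant. Using \eqref{poly} for times below $s_*$, we find that $|V_s|$ is bounded on $[1,\tau)$ by a constant times a fixed power of $\Xi$. By \eqref{mean} and \eqref{poly}, the same is true of $s^{\theta-1}\int_0^s|\alpha_r-V_s|\,dr$. Summing \eqref{dyad} over dyadic intervals and using \eqref{noise}, we obtain \eqref{ball}, with $Z$ equal to a constant times a power of $\Xi$.

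{\bf Step 4.} {\it Proof of \eqref{asym}.} Let $\tau=\infty$. By \eqref{ball} and \eqref{noise}, $X_s/s$ and $V_s$ have a common limit $V$. By Step~3, $J_s$ is bounded, so $M_s=o(s)$. The first assertion now follows from \eqref{ito} and $J_s\ge L(V_s)$. Comparing it with \eqref{univ} and letting $\eps\to0$, we get $\liminf d(X_s)/s\ge|V|$. The opposite bound follows from $d(x)\le|x|$.
\end{proof}

\subsection{Escape with positive speed}

\begin{prop}\label{escape}
We have $u_t(x_0,-1)\ge0$. If $u_t(x_0,-1)\ne0$, then the event
$$\mathcal G=\{\tau=\infty,\ V\ne0\}$$
has positive probability.
\end{prop}

\begin{proof}
{\bf Step 1.} {\it A submartingale.} For $|h|\le1/2$ let $w(x,s)=v(x,s)-v(x,s+h)$. By Theorem~\ref{T5}, for $s\ge1$,
\begin{equation}\label{wb}
|w|\le Cd^{1-\beta}\ \text{ if }d\le1,\qquad|w|\le C\big(d^{-m}+(d/s)^m\big)\ \text{ if }d\ge1 .
\end{equation}
Hence $|w(X_s,s)|\le CZ^m$ for $s<\tau$. By \eqref{verif}, $w(X_{s\wedge\tau_k},s\wedge\tau_k)$ is a submartingale for each $k$. Define $w_s=w(X_s,s)$ for $s<\tau$ and $w_s=0$ for $s\ge\tau$. By \eqref{wb} and dominated convergence, $(w_s)$ is a continuous, uniformly integrable submartingale. So it has an almost sure limit $w_\infty$, and
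\begin{equation}\label{sub}
u(x_0,-1)-u(x_0,-1-h)\le\E\,w_\infty .
\end{equation}

{\bf Step 2.} {\it The limit vanishes outside $\mathcal G$.} This is clear on $\{\tau<\infty\}$. On the event where $\tau=\infty$, $V=0$ and $d(X_s)\to\infty$, it follows from \eqref{wb}. It remains to treat the event where $\tau=\infty$ and $\liminf d(X_s)<\infty$.

Fix $\delta\in(0,1)$. By \eqref{univg}, $b$ is bounded on $\{\delta/2\le d\le2/\delta\}\times[1,\infty)$. Let $\delta<d(x)\le1/\delta$, and consider the uniform motion which goes from $x$ to a nearest boundary point in unit time. A Brownian path started at $x$ stays within $\delta/2$ of this motion with probability at least $c(\delta)>0$. Such a path reaches $\{d=\delta\}$ without leaving $\{d\le2/\delta\}$. By Girsanov's theorem, the diffusion started at $x$ at any time $s\ge1$ reaches $\{d\le\delta\}$ within unit time with probability at least $c'(\delta)>0$.

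By the strong Markov property and the conditional Borel-Cantelli lemma, almost every path which visits $\{d\le1/\delta\}$ at arbitrarily large times also visits $\{d\le\delta\}$ at arbitrarily large times. Letting $\delta\to0$ along a sequence, we get $\liminf d(X_s)=0$ almost surely on the remaining event. So $w_\infty=0$ there, by \eqref{wb}.

{\bf Step 3.} {\it Conclusion.} If $\PP(\mathcal G)=0$, the right side of \eqref{sub} vanishes for $h$ of both signs. Hence $u_t(x_0,-1)=0$.

For the sign of $u_t$ we use the Li-Yau type estimate \cite[Theorem~7(i)]{CS}. It states in particular that any classical solution of \eqref{HJ} in $B_R\times(0,T)$ satisfies
$$-u_t\le C(n,p)\big(R^{-m}+R^{1-\beta}t^{-1}\big)\quad\text{in }B_{R/2}\times(0,T).$$
For our ancient solution this gives $u_t\ge-Cd^{-m}$. On $\mathcal G$ we have $d(X_s)\to\infty$ by \eqref{asym}. So $w_\infty\le0$ almost surely when $h<0$, and \eqref{sub} yields $u_t(x_0,-1)\ge0$.
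\end{proof}

\subsection{Proof of Theorem~\ref{T2}(i)}

Choose $(x_0,t_0)$ with $u_t(x_0,t_0)\ne0$, normalized as above. Then $\PP(\mathcal G)>0$.

{\bf Step 1.} {\it A cone of free directions.} Almost surely on $\mathcal G$, the vector $V$ belongs to the support of the measure $\PP(\mathcal G\cap\{V\in\cdot\,\})$. Fix one such path for which Proposition~\ref{ballistic} holds. Call its velocity $V_*$, and let $e=V_*/|V_*|$. Since $d$ is $1$-Lipschitz, \eqref{asym} gives
\begin{equation}\label{free}
d(re)/r\to1\qquad\text{as }r\to\infty .
\end{equation}
If $x\cdot e\ge|x|/4$ and $r=4|x|$, then $|x-re|^2\le\frac{15}{16}r^2$. So every such $x$ with $|x|$ large belongs to $\Omega$. Consequently the open convex cone $K=\{x:\ x\cdot e>|x|/2\}$ has the property that
\begin{equation}\label{cpt}
(\zeta+\overline K)\setminus\Omega\ \text{ is compact for every }\zeta\in\R^n .
\end{equation}
Put $\delta=|V_*|/10$. Every vector of $\overline B_{3\delta}(V_*)$ makes an angle less than $\pi/6$ with $e$. Hence
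\begin{equation}\label{angle}
\overline B_{3\delta}(V_*)\subset K,\qquad y\cdot z\ge0\ \text{ for all }y\in\overline B_{3\delta}(V_*),\ z\in\overline K .
\end{equation}

{\bf Step 2.} {\it A stopping time.} By \eqref{free} and the choice of $V_*$, we can fix $S_0>1$ so large that
$$\sum_{j\ge0}(2^jS_0)^{-\theta/2}\le\delta,\qquad s\,\overline B_{2\delta}(V_*)\subset\Omega\ \text{ for all }s\ge S_0,$$
and that the event
$$\mathcal E=\big\{\tau>S_0,\ |X_{S_0}/S_0-V_*|<\delta\big\}$$
satisfies $\PP(\mathcal E\cap\{Z<S_0^{\theta/2}\})>0$. Note that $\mathcal E$ depends only on the path up to time $S_0$. On $\mathcal E$ define
$$\sigma=\inf\Big\{s\in[S_0,\tau):\ \max_{\max(S_0,s/2)\le r\le s}r^{\theta/2}\Big|\frac{X_s}s-\frac{X_r}r\Big|\ge1\Big\},\qquad\inf\emptyset=\infty .$$
Passing through the times $2^jS_0$, we find that on $\mathcal E$
\begin{equation}\label{trap}
|X_s/s-V_*|\le2\delta\qquad\text{for }S_0\le s\le\sigma,\ s<\tau .
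\end{equation}
So, on bounded time intervals and up to time $\sigma$, the path stays in a compact subset of $\Omega$. Thus either $\sigma<\tau$ or $\sigma=\tau=\infty$.

If $\sigma<\infty$, then \eqref{ball} shows that some $r\in[\max(S_0,\sigma/2),\sigma]$ satisfies $r^{\theta/2}\le Z$. Hence $Z\ge S_0^{\theta/2}$ and $\sigma\le2Z^{2/\theta}$. Writing $\mathcal E_\infty=\mathcal E\cap\{\sigma=\infty\}$, we conclude that
\begin{equation}\label{tail}
\PP(\mathcal E_\infty)>0,\qquad\E\big[\sigma;\ \mathcal E\setminus\mathcal E_\infty\big]<\infty .
\end{equation}
Define
$$A=\E\big[\nabla L(V);\ \mathcal E_\infty\big].$$
On $\mathcal E_\infty$ we have $V\in\overline B_{2\delta}(V_*)$, and $\nabla L(V)$ is a positive multiple of $V$. So \eqref{angle} gives
\begin{equation}\label{Apos}
A\cdot e>0,\qquad A\cdot z\ge0\ \text{ for all }z\in\overline K .
\end{equation}

{\bf Step 3.} {\it Comparison with a translated path.} We claim that there is a constant $C_1$ such that
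\begin{equation}\label{key}
A\cdot\xi\le C_1\qquad\text{whenever }\xi\notin\Omega\text{ and }\xi+K\subset\Omega .
\end{equation}
Fix such a point $\xi$, and let $S>\max(S_0,|\xi|/\delta)$. On $\mathcal E$, for $S_0\le s\le\sigma\wedge S$, put
$$Y_s=X_s+\Big(1-\frac sS\Big)\xi,\qquad D_s=v(X_s,s)-v(Y_s,s).$$
By \eqref{trap},
$$\frac{Y_s-\xi}s=\frac{X_s}s-\frac\xi S\in\overline B_{3\delta}(V_*).$$
So $Y_s$ stays in a fixed compact subset of $\xi+K\subset\Omega$. As $0$ and $\xi$ lie outside $\Omega$, both $d(X_s)$ and $d(Y_s)$ are at most $2|V_*|s$. By \eqref{univ},
$$|D_s|\le C_2s,\qquad\text{with $C_2$ independent of $\xi$ and $S$.}$$
Moreover $D_S=0$ when $\sigma\ge S$. By \eqref{tail}, we deduce
\begin{equation}\label{up}
\E\big[D_{\sigma\wedge S}-D_{S_0};\ \mathcal E\big]\le C_2\,\E\big[\sigma;\ \mathcal E\setminus\mathcal E_\infty\big]+C_2S_0=:C_1 .
\end{equation}

On the other hand, $dY_s=(\alpha_s-\xi/S)\,ds+\sqrt2\,dW_s$. The map $\nabla L$ is globally H\"older continuous with exponent $\beta$. By \eqref{verif}, the drift of $D_s$ is therefore at least
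$$L(\alpha_s)-L(\alpha_s-\xi/S)\ge\nabla L(\alpha_s)\cdot\xi/S-C|\xi/S|^m .$$
The stochastic integrals have bounded integrands up to time $\sigma\wedge S$. So \eqref{up} gives
\begin{equation}\label{AS}
\xi\cdot\E\Big[\frac1S\int_{S_0}^{\sigma\wedge S}\nabla L(\alpha_s)\,ds;\ \mathcal E\Big]\le C_1+C|\xi|^mS^{-\beta}.
\end{equation}
By \eqref{ball}, the random vector in \eqref{AS} is bounded by $CZ$. As $S\to\infty$, it tends to $0$ if $\sigma<\infty$. On $\mathcal E_\infty$ it tends to $\nabla L(V)$, by the last inequality in \eqref{ball} and the H\"older continuity of $\nabla L$. Dominated convergence now yields \eqref{key}.

{\bf Step 4.} {\it Conclusion.} Let $\zeta\notin\Omega$. By \eqref{cpt}, the function $x\mapsto e\cdot x$ attains its maximum over $(\zeta+\overline K)\setminus\Omega$ at some point $\xi$. Every $x\in\xi+K$ lies in $\zeta+\overline K$ and satisfies $e\cdot x>e\cdot\xi$. Hence $\xi+K\subset\Omega$. By \eqref{Apos} and \eqref{key},
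$$A\cdot\zeta\le A\cdot\xi\le C_1 .$$
Since $A\ne0$, this shows that $\Omega$ contains the half-space $\{x:\ A\cdot x>C_1\}$. \qed

\subsection{Proof of Theorem~\ref{T2}(ii) and (iii)}

Take the path chosen in Step~1 above, and fix $x\in\R^n$ and $t<0$. By \eqref{free}, for large $s$, Lemma~\ref{harnack} with $\eta=1/2$ applies between $(X_s,-s)$ and $(x+sV_*,t)$. Its error terms are $o(s)$. By \eqref{asym},
$$u(x+sV_*,t)\ge v(X_s,s)-o(s)\ge sL(V_*)-o(s).$$
This proves (ii). Since $x$ is arbitrary, the initial translation plays no role.

The point $(x_0,t_0)$ in Proposition~\ref{escape} was arbitrary, so $u_t\ge0$ everywhere. Suppose that $u_t$ vanishes at some $(x_1,t_1)$. By the strong maximum principle, $u$ is stationary for $t\le t_1$. Letting $t\to-\infty$ in \eqref{univ}, we get $u(\cdot,t_1)\le C(1+d^{1-\beta})$, which contradicts (ii). So $u_t>0$.

Finally, $u(\cdot,t)$ has a finite monotone limit as $t\to-\infty$, by \eqref{univ}. The limit solves the stationary equation by \eqref{univg} and interior regularity. It takes the boundary values $g$ continuously by \eqref{univ}. \qed

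\section{Nonstationary ancient solutions: proof of Theorem~\ref{T3}}\label{S6}

We may assume that $\Omega\supset\{x_n>0\}$. Let $\rho$ be the radius of the exterior balls.

{\bf Step 1.} {\it Barriers.} We use the traveling wave profile
$$\Phi(z)=\int_{-\infty}^z\big(1+e^{-(p-1)s}\big)^{-\beta}ds,$$
which also serves as a barrier in \cite{JS} for $p<2$. It satisfies $\Phi'-\Phi''=(\Phi')^p$, $0<\Phi'<1$ and $\Phi\le e^z$, and $\Phi-z_+$ is bounded. Since $\beta<1$, we have $\Phi'\ge(1+e^{-z})^{-1}$, and so $\Phi\ge z_+$. Thus
$$\underline u:=(x_n+t)_+\le\overline u:=\Phi(x_n+t).$$
Here $\overline u$ solves \eqref{HJ}, and $\underline u$ is the maximum of two solutions.

Let $B_\rho(y)$ be an exterior ball at a point of $\partial\Omega$. In the annulus $\rho\le|x-y|\le2\rho$ we have $x_n\le3\rho$. There put
$$\psi(x)=\eps\big(\rho^{-n}-|x-y|^{-n}\big),\qquad\text{so that}\quad-\Delta\psi=2n\eps|x-y|^{-n-2}.$$
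Fix $\eps=\eps(n,p,\rho)>0$ such that $|\nabla\psi|\le1$ and $-\Delta\psi\ge|\nabla\psi|^p$ in the annulus. Then fix $t_*\le-3\rho$ such that
$$e^{3\rho+t_*}\le\min\big(\rho,\ \eps(1-2^{-n})\rho^{-n}\big).$$
For $t\le t_*$, we have $\underline u=0$ in the annulus and $\overline u\le\psi$ on its outer sphere.

{\bf Step 2.} {\it Truncated problems.} Let $H\in C^2(\R^n)$ be globally Lipschitz, with $H(a)=|a|^p$ for $|a|\le2$. Exhaust $\Omega$ by smooth bounded domains $\Omega_k$. For $j>|t_*|$, solve $u_t-\Delta u=H(\nabla u)$ in $\Omega_k\times(-j,t_*)$, with data $\underline u$ on the parabolic boundary. By comparison, the solution lies between $\underline u$ and $\overline u$, and it lies below $\psi$ in each of the annuli above.

Where $d<\rho$, the barrier $\psi$ at a nearest boundary point gives the bound $u\le d$. Where $d\ge\rho$, we use $x_n\le d$ and get $u\le\Phi(d+t_*)\le d+e^{t_*}\le2d$. Letting $k\to\infty$ and using interior estimates, we obtain a solution $u_j$ of the truncated equation in $\Omega\times(-j,t_*)$. It is continuous up to the parabolic boundary, and
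\begin{equation}\label{uj}
u_j(\cdot,-j)=(x_n-j)_+,\qquad\underline u\le u_j\le\min(\overline u,2d).
\end{equation}

{\bf Step 3.} {\it Removal of the truncation.} For $h\in\R^n$, consider $u_j(x+h,t)-u_j(x,t)$ in $(\Omega\cap(\Omega-h))\times(-j,t_*)$. This function is bounded and solves a linear equation with bounded drift. By \eqref{uj} it is at most $2|h|$ on the parabolic boundary, hence everywhere. So $|\nabla u_j|\le2$, and $u_j$ solves \eqref{HJ}.

A subsequence of $(u_j)$ converges to a solution $u$ on $(-\infty,t_*)$ with $|\nabla u|\le2$ and $\underline u\le u\le\min(\overline u,2d)$. It is not identically zero, and it tends to zero as $t\to-\infty$. So it is nonstationary. A shift in time completes the proof. \qed

\section{Proof of the sharp gradient bound and of the convex case (Theorem~\ref{T4})}\label{S7}

(i) The argument is in the spirit of Modica's gradient bound \cite{Mo}. By Theorem~\ref{T1}, $u$ is stationary. Letting $t\to-\infty$ in \eqref{univ} and \eqref{univg}, we get
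\begin{equation}\label{stat}
|u|\le Cd^{1-\beta},\qquad|\nabla u|\le Cd^{-\beta}.
\end{equation}
We may assume that $\{u>0\}$ is nonempty. On this set, write $u=U(\phi)$. Since $-U''=(U')^p$ and $(U'(s))^{p-1}=\beta/s$, we find
\begin{equation}\label{phi}
\Delta\phi=\frac\beta\phi\big(|\nabla\phi|^2-|\nabla\phi|^p\big),\qquad|\nabla\phi|^{p-2}=(p-2)\,u|\nabla u|^{p-2}.
\end{equation}
As $\beta(p-2)=1-\beta$, \eqref{stat} shows that $\Lambda:=\sup|\nabla\phi|$ is finite.

Suppose that $\Lambda>1$. Take $x_j$ with $|\nabla\phi(x_j)|\to\Lambda$, and put $d_j=d(x_j)$. By \eqref{stat} and \eqref{phi}, $u(x_j)\ge cd_j^{1-\beta}$. Along a subsequence, the functions $d_j^{\beta-1}u(x_j+d_jx)$ converge in $C^2_{loc}(B_1)$ to a stationary solution $\tilde u$ of \eqref{HJ} with $\tilde u(0)>0$. The quantity $u|\nabla u|^{p-2}$ is invariant under this scaling. So $\tilde\phi=U^{-1}(\tilde u)$ solves \eqref{phi} near $0$, and $|\nabla\tilde\phi|$ has a local maximum at $0$, equal to $\Lambda$. At that point
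$$0\ge\tfrac12\Delta|\nabla\tilde\phi|^2\ge\nabla\tilde\phi\cdot\nabla\Delta\tilde\phi=\beta\,\tilde\phi^{-2}\Lambda^2\big(\Lambda^p-\Lambda^2\big)>0,$$
a contradiction. Hence $|\nabla\phi|\le1$, which is the first inequality. Extended by zero, $\phi$ is $1$-Lipschitz in $\R^n$. So $\phi\le d$, which is the second.

(ii) The domain lies in a slab or in a wedge of opening less than $\pi$. It contains no half-space, so $u$ is stationary by Theorem~\ref{T2}. By (i) and \eqref{phi}, $\Delta\phi\ge0$ where $\phi>0$. Thus the extension of $\phi$ by zero is subharmonic in $\R^n$. So is the extension of $u_-=\max(-u,0)$, because $u$ is superharmonic. Both functions grow at most linearly and vanish outside the slab or the wedge. By the Phragm\'en-Lindel\"of principle they vanish identically, and so $u\equiv0$.

Finally, a convex domain $\Omega\ne\R^n$ is the intersection of its open supporting half-spaces. If these all have the same inner normal, then $\Omega$ is a half-space. \qed

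\section{Proof of the applications (Theorem~\ref{T6})}\label{S8}

\subsection{Global solutions}

By Lemma~\ref{chain}, estimate \eqref{e1} holds for $t>d(x)$. Together with \eqref{bernsc}, this shows that a subsequence of $u(x,t_j+t)$ converges in $C^{2,1}_{loc}(\Omega\times\R)$. By \eqref{e1} and the continuity of $g$, the convergence is locally uniform in $\overline\Omega\times\R$, and the limit is an entire solution of \eqref{P}. It is a steady state by Theorem~\ref{T1}. \qed

\subsection{Corners and edges}

We take $\xi=0$. Constants may depend on $\Omega$ and $T$.

{\bf Step 1.} {\it A bound up to time $T$.} We claim that
\begin{equation}\label{uptoT}
|u|\le Cd^{1-\beta}\quad\text{in }\Omega\times[T/2,T).
\end{equation}
As $\Omega$ is bounded, Lemma~\ref{chain} gives the lower bound for $t\in[T/8,T)$ and the upper bound for $t\in[T/8,3T/4]$. By \eqref{bernsc}, $|u_t|\le Cd^{-m}$ for $t\in[T/4,T/2]$. Hence, for $0<h\le T/4$,
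$$u(x,T/4+h)-u(x,T/4)\le C\min\big(d^{1-\beta},hd^{-m}\big)\le Ch^\gamma .$$
By comparison, $u(x,t)\le u(x,t-h)+Ch^\gamma$ for $t\in[T/2,T)$. We take $h=\min(d(x)^2,T/4)$ and apply Lemma~\ref{chain} at time $t-h$. This gives \eqref{uptoT}.

{\bf Step 2.} {\it Rescaling.} Let $u_r(x,t)=r^{\beta-1}u(rx,T+r^2t)$ in $\Omega_r=r^{-1}\Omega$, and let $d_r$ be the distance to $\partial\Omega_r$. As $r\to0$, the domains $\Omega_r$ increase to a convex cone $\Omega_0$, which lies in two half-spaces with different inner normals. By \eqref{uptoT} and \eqref{bernsc}, on each bounded set of points $(x,t)$ with $t<0$, and for small $r$,
\begin{equation}\label{ur}
|u_r|\le Cd_r^{1-\beta},\qquad|\nabla u_r|\le Cd_r^{-\beta},\qquad|\partial_tu_r|\le Cd_r^{-m}.
\end{equation}
Every limit point of $(u_r)$ is therefore an ancient solution in $\Omega_0$ with zero boundary values. It vanishes by Theorem~\ref{T4}(ii). Since the bounds \eqref{ur} are uniform up to $t=0$, we get
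\begin{equation}\label{small}
\sup_{(\Omega_r\cap B_4)\times[-4,0)}|u_r|\to0\qquad\text{as }r\to0 .
\end{equation}

{\bf Step 3.} {\it Smallness implies regularity.} This is a nondegeneracy argument of the kind used in \cite{LS} for smooth domains. Let $\zeta\in\partial\Omega_r\cap B_2$ and $t_1\in[-3,0)$. Let $\nu$ be the inner unit normal of a supporting half-space at $\zeta$, and put $y=(x-\zeta)\cdot\nu$. In $Q=(\Omega_r\cap B_1(\zeta))\times(t_1-1,t_1]$, where $0\le y\le1$, consider
$$\psi=\eps\big(|x-\zeta|^2+t_1-t+(n+1)(2y-y^2)\big).$$
For small $\eps=\eps(n,p)$ we have $\psi_t-\Delta\psi=\eps\ge|\nabla\psi|^p$. So $\psi$ is a supersolution and $-\psi$ is a subsolution. Fix $r$ so small that the supremum in \eqref{small} is at most $\eps$. Then $|u_r|\le\psi$ on the parabolic boundary of $Q$, hence in $Q$. Taking $t=t_1$, we obtain
$$|u_r|\le Cd_r\quad\text{in }(\Omega_r\cap B_1)\times[-3,0).$$
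By \eqref{ur}, $u_r$ solves a linear equation whose drift $|\nabla u_r|^{p-2}\nabla u_r$ is bounded by $C/d_r$. The interior gradient estimate at scale $d_r(x)/2$ now gives $|\nabla u_r|\le C$ in $(\Omega_r\cap B_{1/2})\times[-1,0)$. Scaling back, we obtain the assertion. \qed

\end{document}
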